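\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\allowdisplaybreaks

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\ep}{\epsilon}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\wbA}{\overline{\mathcal{A}}}
\newcommand{\seteq}{\mathbin{:=}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\spn}{\operatorname{span}}

\title[The commutative algebra on degenerate $\bbC\bbP^1$]
{The commutative algebra on degenerate $\bbC\bbP^1$,\\ one string at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
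We give a short proof of the theorem of Feigin, Hashizume, Hoshino, Shiraishi and Yanagida that the shuffle algebra $\calA$ on degenerate $\bbC\bbP^1$ is commutative and that its graded dimensions are the partition numbers. We specialize a single group of variables to a geometric progression and send the others to zero. The resulting operators obey a Leibniz rule, and their kernels are found by counting distinct roots. Both assertions follow by induction. The same operators show, without free fields, that the intersection of two opposite Gordon filters is a line.
\end{abstract}

\maketitle

\section{Introduction}\label{sect:intro}

The purpose of this paper is to simplify the proof of the structure theorem for the algebra $\calA=\calA(q_1,q_2,q_3)$ of \cite{FHHSY}, a degeneration of the elliptic algebra of Feigin and Odesskii \cite{FO}. In place of the Gordon filtration, which is indexed by partitions, we use one sequence of operators $R_0,R_1,R_2,\ldots$. They turn out to be the counterparts of the operators which extract the coefficient of $z_1^k$ from a symmetric function.

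\subsection{The algebra $\calA$}

We work over $\bbF\seteq\bbQ(q_1,q_2)$, where $q_1$ and $q_2$ are indeterminates, and put $q_3\seteq 1/q_1q_2$. Write $\Delta_n\seteq\prod_{1\le i<j\le n}(x_i-x_j)$. For partitions and symmetric functions our conventions are those of \cite{M}.

\begin{dfn}[Space $\calA$]\label{dfn:A}
Put $\calA_0\seteq\bbF$. For $n\ge1$, let $\calA_n$ be the space of symmetric functions $f\in\bbF(x_1,\ldots,x_n)$ with the following four properties.
\begin{enumerate}
\item[(i)] $\Delta_n^2f$ is a polynomial.
\item[(ii)] For each $1\le m\le n$, the function $f(x_1,\ldots,x_{n-m},\xi x_{n-m+1},\ldots,\xi x_n)$ has finite limits as $\xi\to0$ and as $\xi\to\infty$.
\item[(iii)] The two limits in (ii) are equal.
\item[(iv)] If $n\ge3$, then $f(x_1,q_ix_1,q_1q_2x_1,x_4,\ldots,x_n)=0$ for $i=1,2$ ({\it wheel conditions}).
\end{enumerate}
Put $\calA\seteq\bigoplus_{n\ge0}\calA_n$.
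\end{dfn}

\begin{dfn}[Star product]
For symmetric rational functions $f$ and $g$ in $m$ and $n$ variables respectively, put
\begin{align*}
f*g\seteq\Sym\Bigl[f(x_1,\ldots,x_m)\,g(x_{m+1},\ldots,x_{m+n})
\prod_{\alpha\le m<\beta}\omega(x_\alpha,x_\beta)\Bigr],
\end{align*}
where $\Sym$ is the average over all permutations of the variables and
\begin{align*}
\omega(x,y)\seteq\dfrac{(x-q_1y)(x-q_2y)(x-q_3y)}{(x-y)^3}.
\end{align*}
\end{dfn}

\begin{thm}[{\cite[Theorem 1.5]{FHHSY}}]\label{thm:1}
The product $*$ makes $\calA$ a unital, associative and commutative algebra, and
\begin{align*}
\sum_{n\ge0}(\dim_\bbF\calA_n)\,z^n=\prod_{m\ge1}(1-z^m)^{-1}.
\end{align*}
\end{thm}

We prove Theorem \ref{thm:1} in \S\,\ref{sect:main}, without using any result from the literature.

\subsection{Strings and the operators $R_k$}

Put $s_k\seteq(1,q_1,\ldots,q_1^{k-1})$. A multiple $ys_k$ of this tuple will be called a {\it string} of length $k$. Up to a constant, our operators are
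\begin{align*}
R_k:\ f\longmapsto\lim_{\xi\to0}f(s_k,\xi x_1,\ldots,\xi x_{n-k}).
\end{align*}
The proof rests on two facts. The operators $R_k$ satisfy a Leibniz rule (Lemma \ref{lem:leibniz}). If $f$ vanishes on strings of length $k+1$ and $R_kf=0$, then $f$ vanishes on strings of length $k$ (Proposition \ref{prop:key}).

Let us compare this with earlier work. The proof in \cite[\S2]{FHHSY} splits {\it all} the variables into strings whose lengths form a partition. It counts, with multiplicities, the zeros between every pair of strings, and runs through the partitions along the dominance ordering. A matching lower bound and the commutativity of the generators are then obtained by separate computations. Negu\c{t} \cite[\S2]{N1} and Feigin and Tsymbaliuk \cite[\S2]{FT} extend this method to other shuffle algebras. The uniqueness lemma in \cite[\S3]{N2} has a different proof, which again uses several strings and multiple zeros. In our argument there is only one string, and the other variables stay free. The roots to be counted are then distinct, and only the total degree matters. Neither an ordering of partitions nor a computation with generators is needed for commutativity, and a single induction gives both bounds on the dimension.

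Several ingredients are borrowed. The auxiliary space $\wbA$, the elements $\ep_n$, the closure argument and the two sources of zeros (wheels and longer strings) come from \cite{FHHSY}. Negu\c{t} showed that the limits in (ii) define a coproduct and that the normalized evaluation at $s_n$ is multiplicative; see \cite{N1} and \cite[\S3]{N2}. In that language $R_k$ is the coproduct followed by the evaluation on one tensor factor. Inductive proofs of commutativity appear in \cite{FHHSY,FT}. Our final induction imitates the classical proof of the fundamental theorem on symmetric polynomials. What we have not found elsewhere is the one-string argument of Proposition \ref{prop:key} and the resulting route to Theorem \ref{thm:1}.

\subsection{Gordon filtration and intersection}

Although the Gordon filtration plays no role in our proof of Theorem \ref{thm:1}, it is easily described afterwards.

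\begin{dfn}[Gordon filtration]
For $\mu=(\mu_1,\ldots,\mu_l)\vdash n$, $f\in\calA_n$ and $i=1,2$, put
\begin{align*}
\varphi^{(q_i)}_\mu f\seteq
f(y_1,q_iy_1,\ldots,q_i^{\mu_1-1}y_1,\ \ldots,\ y_l,q_iy_l,\ldots,q_i^{\mu_l-1}y_l).
\end{align*}
For $\lambda\vdash n$, let $\calA^{(q_i)}_{n,\lambda}$ be the space of $f\in\calA_n$ such that $\varphi^{(q_i)}_\mu f=0$ whenever $\mu\not\le\lambda$ in the dominance ordering.
\end{dfn}

\begin{thm}[{\cite[Theorem 1.10]{FHHSY}}]\label{thm:2}
For every $\lambda\vdash n$, the space $\calA^{(q_1)}_{n,\lambda}\cap\calA^{(q_2)}_{n,\lambda'}$ has dimension one.
\end{thm}

The original proof goes through the free field realization of the Macdonald operators and a Wronski relation. Ours needs, besides \S\,\ref{sect:main}, only the basic facts on symmetric functions listed in \S\S\,\ref{subsec:pre}.

\subsection{Plan of the paper}

Theorem \ref{thm:1} is proved in \S\,\ref{sect:main}. In \S\,\ref{sect:mcd} we identify $\calA$ with the ring of symmetric functions and deduce Theorem \ref{thm:2}. We do not revisit the parts of \cite{FHHSY} on Fock space operators and on the elliptic deformation.

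\section{Proof of Theorem \ref{thm:1}}\label{sect:main}

Let $\wbA=\bigoplus_{n\ge0}\wbA_n\supset\calA$ be the space obtained by omitting (iii) from Definition \ref{dfn:A}. We prove the theorem for $\wbA$ and find at the end that $\wbA=\calA$. Every specialization below keeps the variables pairwise distinct, so no pole is ever met.

\subsection{The algebra $\wbA$}

For tuples $u$ and $v$, write $\omega(u,v)\seteq\prod_{\alpha,\beta}\omega(u_\alpha,v_\beta)$. It is convenient to replace $f*g$ by
\begin{align}\label{eq:prod}
f\diamond g\seteq\binom{m+n}{m}f*g
=\sum_{\substack{I\sqcup J=\{1,\ldots,m+n\}\\ \#I=m}}f(x_I)\,g(x_J)\,\omega(x_I,x_J).
\end{align}
Multiplying functions of $n$ variables by $n!$ carries $*$ to $\diamond$, so it suffices to treat $\diamond$. This product has the unit $1\in\calA_0$. It is associative, since both bracketings of $f\diamond g\diamond h$ equal
\begin{align*}
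\sum_{I\sqcup J\sqcup K} f(x_I)\,g(x_J)\,h(x_K)\,\omega(x_I,x_J)\,\omega(x_I,x_K)\,\omega(x_J,x_K).
\end{align*}

Call $(w_1,w_2,w_3)$ a {\it wheel} if $w_2/w_1$, $w_3/w_2$, $w_1/w_3$ are $q_1,q_2,q_3$ in some order. Up to a cyclic shift these are the triples in (iv). So (iv) says that $f$ vanishes whenever three of its arguments form a wheel.

\begin{lem}\label{lem:closed}
Both $\wbA$ and $\calA$ are closed under $\diamond$.
\end{lem}

\begin{proof}
Let $f\in\wbA_m$ and $g\in\wbA_n$. The polynomial $\Delta_{m+n}^3\cdot(f\diamond g)$ is antisymmetric, hence divisible by $\Delta_{m+n}$. This gives (i).

The other properties hold for each summand of (\ref{eq:prod}). The function $\omega(x,y)$ depends only on $y/x$. As $q_1q_2q_3=1$, it tends to $1$ both for $y/x\to0$ and for $y/x\to\infty$. Hence, when some variables are multiplied by $\xi$, every factor of a summand has finite limits at $\xi=0$ and $\xi=\infty$. These agree if $f$ and $g$ satisfy (iii).

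Finally, let three variables form a wheel. If all three are arguments of $f$, or all three of $g$, the summand vanishes. Otherwise, going round the wheel, we meet an argument $w$ of $g$ followed by an argument $q_iw$ of $f$. The summand then contains the factor $\omega(q_iw,w)=0$.
\end{proof}

We restate (ii) in terms of the numerator $p=\Delta_n^2f$. If $m$ of the variables are multiplied by $\xi$, the lowest and highest powers of $\xi$ in $\Delta_n^2$ have exponents $m(m-1)$ and $m(m-1)+2m(n-m)$. Therefore (ii) holds if and only if the degree $d$ of every monomial of $p$ in any $m$ of the variables satisfies
\begin{align}\label{eq:bounds}
m(m-1)\le d\le m(m-1)+2m(n-m).
\end{align}
For $m=n$ this says that $p$ is homogeneous of degree $n(n-1)$, that is, $f$ is homogeneous of degree zero. For such $p$, the upper bound for a set of variables is equivalent to the lower bound for its complement.

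\subsection{The operators $R_k$}

\begin{dfn}[Operator $R_k$]
Put $\gamma_k\seteq\prod_{0\le i<j<k}\omega(q_1^i,q_1^j)$, which is a nonzero element of $\bbF$. For $f\in\wbA_n$, $0\le k\le n$ and $m\seteq n-k$, put
\begin{align}\label{eq:R}
(R_kf)(x_1,\ldots,x_m)\seteq\gamma_k^{-1}\lim_{\xi\to0}f(s_k,\xi x_1,\ldots,\xi x_m).
\end{align}
For $k>n$, put $R_kf\seteq0$.
\end{dfn}

To compute the limit, let $p=\Delta_n^2f$ and $P\seteq p(s_k,x_1,\ldots,x_m)$. By (\ref{eq:bounds}), the polynomial $P$ is the sum of its homogeneous components $P_d$ with $m(m-1)\le d\le m(m-1)+2km$. Thus
\begin{align}\label{eq:lowest}
R_kf=c\,P_{m(m-1)}/\Delta_m^2\qquad\text{with } c\in\bbF^\times.
\end{align}
The component $P_{m(m-1)}$ inherits from $p$ the symmetry and the lower bounds in (\ref{eq:bounds}). It vanishes on wheels, because $P$ does and a multiple of a wheel is a wheel. Hence $R_k$ maps $\wbA_n$ to $\wbA_{n-k}$. Note that $R_0$ is the identity.

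\begin{lem}[Leibniz rule]\label{lem:leibniz}
For $f,g\in\wbA$ we have
\begin{align*}
R_k(f\diamond g)=\sum_{a+b=k}R_af\diamond R_bg.
\end{align*}
\end{lem}

\begin{proof}
Evaluate (\ref{eq:prod}) at $(s_k,\xi x)$. A summand in which $f$ receives $q_1^j$ and $g$ receives $q_1^{j-1}$ contains the factor $\omega(q_1^j,q_1^{j-1})=0$. In the other summands $f$ receives an initial segment $s_a$ of $s_k$, and $g$ receives the rest $q_1^as_b$, where $a+b=k$. Such a summand is
\begin{align*}
f(s_a,\xi x_I)\,g(q_1^as_b,\xi x_J)\,\omega(s_a,q_1^as_b)\,\omega(x_I,x_J)\,
\omega(s_a,\xi x_J)\,\omega(\xi x_I,q_1^as_b).
\end{align*}
Let $\xi\to0$. The first two factors tend to $\gamma_a(R_af)(x_I)$ and, by homogeneity, to $\gamma_b(R_bg)(x_J)$. The third equals $\gamma_k/\gamma_a\gamma_b$, and the last two tend to $1$. Summing over $a$, $I$ and $J$ gives the claim.
\end{proof}

\begin{dfn}[Space $V_{n,k}$]
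For $k\ge0$, let $V_{n,k}$ be the space of $f\in\wbA_n$ which vanish whenever $k+1$ of the arguments form a string. In particular $V_{n,k}=\wbA_n$ for $k\ge n$.
\end{dfn}

For $n\ge1$ we have $0=V_{n,0}\subset V_{n,1}\subset\cdots\subset V_{n,n}=\wbA_n$.

\begin{prop}\label{prop:key}
For $1\le k\le n$, the operator $R_k$ maps $V_{n,k}$ to $V_{n-k,k}$, and the kernel of this map is $V_{n,k-1}$.
\end{prop}

\begin{proof}
A multiple of a string is a string, so vanishing on strings of length $k+1$ survives the limit (\ref{eq:R}). It is also clear that $R_k$ kills $V_{n,k-1}$.

Conversely, let $f\in V_{n,k}$ satisfy $R_kf=0$, and let $m$ and $P$ be as above. By homogeneity, it is enough to show that $P=0$. The polynomial $P$ vanishes as soon as some $x_i$ takes a value in
\begin{align*}
Z\seteq\{q_1^{-1},\ q_1^k\}\cup\{q_1^jq_2,\ q_1^jq_3\mid1\le j\le k-1\}.
\end{align*}
Indeed, each of the first two values extends $s_k$ to a string of length $k+1$, and each of the others forms a wheel with $q_1^{j-1}$ and $q_1^j$. These $2k$ values are distinct and nonzero. Hence $P=DQ$ for a polynomial $Q$, where
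\begin{align*}
D\seteq\prod_{i=1}^m\prod_{w\in Z}(x_i-w),\qquad \deg D=2km,\qquad D(0)\neq0.
\end{align*}
Suppose that $Q\ne0$. From $\deg P\le m(m-1)+2km$ we get $\deg Q\le m(m-1)$. The lowest nonzero homogeneous component of $P$ is $D(0)$ times that of $Q$, so its degree is at most $m(m-1)$. But $P$ has no component of degree less than $m(m-1)$, and $P_{m(m-1)}=0$ by (\ref{eq:lowest}). This is a contradiction.
\end{proof}

Descending from $V_{n,n}=\wbA_n$, we obtain the following.

\begin{cor}\label{cor:key}
If $f\in\wbA_n$ and $R_jf=0$ for all $j>k$, then $f\in V_{n,k}$. In particular, if $n\ge1$ and $R_jf=0$ for all $j\ge1$, then $f=0$.
\end{cor}

\subsection{Commutativity of $\wbA$}

\begin{prop}\label{prop:comm}
The algebra $(\wbA,\diamond)$ is commutative.
\end{prop}

\begin{proof}
We show that $[f,g]\seteq f\diamond g-g\diamond f$ is zero for $f\in\wbA_m$ and $g\in\wbA_n$, by induction on $m+n$. The case $m+n=0$ is trivial. For $k\ge1$, Lemma \ref{lem:leibniz} and the induction hypothesis give
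\begin{align*}
R_k[f,g]=\sum_{a+b=k}[R_af,R_bg]=0.
\end{align*}
Hence $[f,g]=0$ by Corollary \ref{cor:key}.
\end{proof}

\subsection{The Poincar\'e series and the end of the proof}

\begin{dfn}[Element $\ep_\lambda$]
For $i=1,2$ and $n\ge0$, define a function of $n$ variables by
\begin{align*}
\ep_n(q_i)\seteq\prod_{1\le a<b\le n}\dfrac{(x_a-q_ix_b)(x_a-q_i^{-1}x_b)}{(x_a-x_b)^2}.
\end{align*}
For a partition $\lambda$, put $\ep_\lambda(q_i)\seteq\ep_{\lambda_1}(q_i)\diamond\ep_{\lambda_2}(q_i)\diamond\cdots$. We abbreviate $\ep_n(q_1)$ and $\ep_\lambda(q_1)$ to $\ep_n$ and $\ep_\lambda$.
\end{dfn}

Each factor of $\ep_n(q_i)$ tends to $1$ as $x_a/x_b$ tends to $0$ or $\infty$, and every wheel contains two entries with ratio $q_i$. Therefore $\ep_n(q_i)\in\calA_n$. For $n\ge1$ we read off
\begin{align}\label{eq:Rep}
R_0\ep_n=\ep_n,\qquad R_1\ep_n=\ep_{n-1},\qquad R_k\ep_n=0\quad(k\ge2).
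\end{align}
So the Leibniz rule gives
\begin{align}\label{eq:Replambda}
R_k\ep_\lambda=
\begin{cases}
0&\text{if }\ell(\lambda)<k,\\
\ep_{(\lambda_1-1,\ldots,\lambda_k-1)}&\text{if }\ell(\lambda)=k.
\end{cases}
\end{align}

\begin{prop}\label{prop:basis}
The elements $\ep_\lambda$ with $\lambda\vdash n$ and $\ell(\lambda)\le k$ form a basis of $V_{n,k}$.
\end{prop}

\begin{proof}
They lie in $V_{n,k}$ by (\ref{eq:Replambda}) and Corollary \ref{cor:key}. We use induction on $n+k$. The cases $n=0$ and $k=0$ are trivial, and the case $k>n$ is the same as the case $k=n$. Let $1\le k\le n$ and consider the map $R_k:V_{n,k}\to V_{n-k,k}$ of Proposition \ref{prop:key}. By the induction hypothesis, the $\ep_\lambda$ with $\ell(\lambda)<k$ form a basis of its kernel $V_{n,k-1}$. By (\ref{eq:Replambda}) and the induction hypothesis, those with $\ell(\lambda)=k$ are mapped bijectively onto a basis of $V_{n-k,k}$. Together they form a basis of $V_{n,k}$.
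\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:1}]
Taking $k=n$, we see that $(\ep_\lambda)_{\lambda\vdash n}$ is a basis of $\wbA_n$. These elements belong to $\calA_n$ by Lemma \ref{lem:closed}. Hence $\calA=\wbA$, and $\dim_\bbF\calA_n$ is the number of partitions of $n$. The algebra is commutative by Proposition \ref{prop:comm}.
\end{proof}

\section{Symmetric functions and proof of Theorem \ref{thm:2}}\label{sect:mcd}

\subsection{Preliminaries}\label{subsec:pre}

Put $q\seteq q_1^{-1}$, $t\seteq q_2$ and $(a;q)_k\seteq\prod_{i=0}^{k-1}(1-aq^i)$. Let $\Lambda_\bbF$ be the ring of symmetric functions in $z_1,z_2,\ldots$ over $\bbF$, with the monomial basis $(m_\lambda)$ and Macdonald's scalar product $\langle\ ,\ \rangle_{q,t}$. We use three standard facts from \cite[I \S2, VI \S2, VI \S4]{M}.
\begin{enumerate}
\item[(a)] The elementary symmetric functions satisfy $e_{\lambda'}\in m_\lambda+\spn\{m_\mu\mid\mu<\lambda\}$, and they freely generate $\Lambda_\bbF$.
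\item[(b)] Put $g_n\seteq\sum_{\mu\vdash n}m_\mu\prod_i(t;q)_{\mu_i}/(q;q)_{\mu_i}$ and $g_\lambda\seteq\prod_ig_{\lambda_i}$. Then $\langle g_\lambda,m_\mu\rangle_{q,t}=\delta_{\lambda\mu}$.
\item[(c)] The Macdonald functions $P_\lambda\in m_\lambda+\spn\{m_\mu\mid\mu<\lambda\}$ form an orthogonal basis of $\Lambda_\bbF$.
\end{enumerate}

\subsection{The isomorphism $\Phi$}

By \S\,\ref{sect:main} and (a), there is an isomorphism of algebras
\begin{align*}
\Phi:(\calA,\diamond)\longrightarrow\Lambda_\bbF,\qquad\ep_n\longmapsto e_n.
\end{align*}
The next formula for $\Phi$ is an instance of the construction of Aguiar, Bergeron and Sottile \cite{ABS}. We verify it directly.

\begin{lem}\label{lem:coeff}
For $f\in\calA_n$ and $\mu=(\mu_1,\ldots,\mu_l)\vdash n$, the coefficient of $m_\mu$ in $\Phi(f)$ is $R_{\mu_l}\cdots R_{\mu_1}f$.
\end{lem}

\begin{proof}
We have
\begin{align*}
\Phi(f)(z_1,z_2,\ldots)=\sum_{k\ge0}z_1^k\,\Phi(R_kf)(z_2,z_3,\ldots),
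\end{align*}
because both sides are multiplicative in $f$ by Lemma \ref{lem:leibniz}, and they agree on the generators $\ep_n$ by (\ref{eq:Rep}). Apply this $l$ times and take the coefficient of $z_1^{\mu_1}\cdots z_l^{\mu_l}$.
\end{proof}

\begin{lem}\label{lem:g}
We have $\Phi(\ep_n(q_2))=\bigl(\frac{1-q}{1-t}\bigr)^ng_n$.
\end{lem}

\begin{proof}
By (\ref{eq:R}), $R_k\ep_n(q_2)=c_k\,\ep_{n-k}(q_2)$, where $c_k$ is the value of $\gamma_k^{-1}\ep_k(q_2)$ at $s_k$. Thus $c_0=1$, and
\begin{align*}
\dfrac{c_{k+1}}{c_k}
=\prod_{d=1}^k\dfrac{(1-q_1^d)(1-q_1^d/q_2)}{(1-q_1^{d+1})(1-q_1^{d-1}/q_2)}
=\dfrac{1-q}{1-t}\cdot\dfrac{1-tq^k}{1-q^{k+1}}.
\end{align*}
Hence $c_k=\bigl(\frac{1-q}{1-t}\bigr)^k(t;q)_k/(q;q)_k$. Now compare Lemma \ref{lem:coeff} with (b).
\end{proof}

\begin{rmk}
In \cite[\S1]{FHSSY} this identity is derived from the Wronski relation \cite[Proposition 3.11]{FHHSY}, whose proof uses the Gordon filtration and a further specialization.
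\end{rmk}

\subsection{Triangularity and the proof of Theorem \ref{thm:2}}

The following is \cite[Proposition 2.20]{FHHSY}. The first half of the proof is essentially taken from there.

\begin{prop}\label{prop:gordon}
For $i=1,2$, we have $\calA^{(q_i)}_{n,\lambda}=\spn\{\ep_\nu(q_i)\mid\nu\ge\lambda'\}$.
\end{prop}

\begin{proof}
The definitions of $\calA$ and $\omega$ are symmetric in $q_1$ and $q_2$, so we may take $i=1$.

Let $\nu\ge\lambda'$. A summand of $\ep_\nu$ distributes the variables among the factors $\ep_{\nu_1},\ep_{\nu_2},\ldots$. Suppose that it survives $\varphi^{(q_1)}_\mu$, and let $w$ and $q_1w$ be consecutive entries of one of the strings. They cannot go to the same factor, which would then vanish. Nor can $q_1w$ go to an earlier factor than $w$, since $\omega(q_1w,w)=0$. So each factor receives at most one entry of each string. For every $r$ this gives
\begin{align*}
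\mu_1+\cdots+\mu_r\le\sum_j\min(r,\nu_j)=\nu_1'+\cdots+\nu_r',
\end{align*}
whence $\mu\le\nu'\le\lambda$. Therefore $\ep_\nu\in\calA^{(q_1)}_{n,\lambda}$.

Conversely, let $f\in\calA^{(q_1)}_{n,\lambda}$. Up to a constant factor, $R_{\mu_l}\cdots R_{\mu_1}f$ is an iterated limit of $\varphi^{(q_1)}_\mu f$, so it vanishes unless $\mu\le\lambda$. By Lemma \ref{lem:coeff} and (a),
\begin{align*}
\Phi(f)\in\spn\{m_\mu\mid\mu\le\lambda\}=\spn\{e_\nu\mid\nu\ge\lambda'\}.
\end{align*}
Applying $\Phi^{-1}$ finishes the proof.
\end{proof}

The last step is Haiman's characterization of $P_\lambda$ \cite[Proposition 2.6]{H}, whose short proof we include.

\begin{proof}[Proof of Theorem \ref{thm:2}]
By Proposition \ref{prop:gordon}, (a) and (c),
\begin{align*}
\Phi\bigl(\calA^{(q_1)}_{n,\lambda}\bigr)=\spn\{e_\nu\mid\nu\ge\lambda'\}=\spn\{P_\mu\mid\mu\le\lambda\}.
\end{align*}
By (b) and (c), $\langle g_\nu,P_\mu\rangle_{q,t}=0$ unless $\mu\ge\nu$, so $g_\nu$ is a combination of the $P_\mu$ with $\mu\ge\nu$. Proposition \ref{prop:gordon}, Lemma \ref{lem:g} and a comparison of dimensions then give
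\begin{align*}
\Phi\bigl(\calA^{(q_2)}_{n,\lambda'}\bigr)=\spn\{g_\nu\mid\nu\ge\lambda\}=\spn\{P_\mu\mid\mu\ge\lambda\}.
\end{align*}
Hence the intersection of the two filters is the line spanned by $\Phi^{-1}(P_\lambda)$.
\end{proof}

\end{document}
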